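\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title[Reconstruction of polytopes and confocal cones]{Reconstruction of polytopes, confocal cones,\\ and Ivory's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Winter conjectured that a convex polytope is determined by its graph, its edge lengths, and the distances from its vertices to an interior point.
We disprove this in every dimension $d\ge 5$, and we prove that an inscribed Euclidean, spherical, or hyperbolic polytope is determined by its graph and edge lengths alone.
Both results come from viewing two polytopes as the flat positions of one framework that moves through a family of confocal cones.
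\end{abstract}

\maketitle

\section{Introduction}
This article is about recovering a convex polytope from lengths when its combinatorial type is not known.
Let $P\subset\R^d$ and $Q\subset\R^e$ be convex polytopes with vertices $p_1,\dots,p_n$ and $q_1,\dots,q_n$.
We call them \emph{matched} if $p_i\mapsto q_i$ is an isomorphism of their graphs, corresponding edges have equal lengths, and $|p_i|=|q_i|$ for all $i$.

\begin{thm}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item
For every $d\ge5$ there are two matched $d$-dimensional polytopes which contain the origin in their interiors and are not combinatorially equivalent.
\item
Let $P$ and $Q$ be matched. Assume that for every edge of $P$ the perpendicular from the origin to the line of this edge has its foot in the interior of the edge.
Then $p_i\mapsto q_i$ extends to an isometry of $P$ onto $Q$.
\item
Let $P$ and $Q$ be inscribed convex polytopes, both Euclidean, both spherical, or both hyperbolic.
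Then every isomorphism of their graphs which preserves the edge lengths extends to an isometry of $P$ onto $Q$.
\end{enumerate}
\end{thm}

In parts (2) and (3) the polytopes are not assumed to have the same dimension or the same combinatorial type.
The origin and the circumcenters may lie anywhere, and the circumradii are not assumed to be equal.

The construction behind part (1) gives somewhat more:
\begin{itemize}
\item two matched polytopes around the origin of $\R^5$, with only nine vertices, for which $p_i\mapsto q_i$ is not an isometry (Remark \ref{rem:nine});
\item examples which also have the same faces up to any prescribed dimension, and examples with any number of pairwise inequivalent polytopes (Remark \ref{rem:more}).
\end{itemize}

The graph of a polytope determines the combinatorial type in dimensions up to three, and also among simple polytopes \cite{BM87}.
In general it does not even determine the dimension.
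Winter \cite{Win24} conjectured that lengths remove all ambiguity: matched polytopes with the origin in their interiors should be isometric.
He proved this when the polytopes are centrally symmetric, when they are close to each other, and when $p_i\mapsto q_i$ is a combinatorial equivalence.
He also proved the Euclidean case of part (3) for a fixed combinatorial type.
The local theory was taken further by Connelly, Gortler, Theran, and Winter \cite{CGTW24}, and by Pachyli, Prosanov, and Winter \cite{PPW26},
who showed that the framework formed by the edges and the segments to the origin is second-order rigid.

Part (1) disproves Winter's conjecture, and with it the stronger version in \cite{Win24} where equalities of lengths are replaced by inequalities.
Parts (2) and (3) prove the conjecture under an assumption which can be read off from the given lengths.
In dimensions up to three the conjecture follows from Winter's results.
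We leave open the case of dimension four, and the question whether the given data determine the dimension.

The appeal to Ivory's lemma is suggested by the proof of the Regge symmetry by Akopyan and Izmestiev \cite{AI19}.
They compare two tetrahedra with related edge lengths by placing both into one degenerate confocal family, where Ivory's lemma provides the equalities of lengths.
Our setting is similar, with two matched polytopes and a family of confocal cones.
Earlier, Stachel \cite{Sta02} used Ivory's lemma to describe pairs of realizations of complete bipartite frameworks.
Apart from elementary convexity, our proofs use only one inequality of Winter, stated as Theorem \ref{thm:Winter}.

\section{Confocal cones}
\subsection{Ivory's lemma}
Write the points of $\R^d\times\R^e$ as $z=(x,y)$. Besides the Euclidean product $\la\cdot,\cdot\ra$ we use the form
\[
[(x,y),(x',y')]=\la x,x'\ra-\la y,y'\ra
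\]
and its null cone $C=\{(x,y) : |x|=|y|\}$.
The cones
\[
C_t\colon\quad \frac{|x|^2}{1-t}+\frac{|y|^2}{0-t}=0,\qquad 0<t<1,
\]
cut out a degenerate confocal family of quadrics on the unit sphere.
The diagonal map
\[
D_t(x,y)=\bigl(\sqrt{1-t}\;x,\ \sqrt t\;y\bigr)
\]
sends $C$ onto $C_t$. At $t=0$ and $t=1$ the cones collapse onto $\R^d\times0$ and $0\times\R^e$.

\begin{lem}[Ivory, Henrici]
\label{lem:Ivory}
Let $u,v\in C$ and $s,t\in[0,1]$. Then
\begin{enumerate}
\item $|D_su|=|D_tu|$ and $|D_su-D_tv|=|D_tu-D_sv|$;
\item $|D_tu-D_tv|^2=|D_0u-D_0v|^2+2t\,[u,v]$.
\end{enumerate}
In particular, the distance between $D_tu$ and $D_tv$ is independent of $t$ if and only if the segment $uv$ lies on $C$.
\end{lem}
\begin{proof}
For every $z$ one has $|D_tz|^2=|D_0z|^2-t[z,z]$.
Taking $z=u$ gives the first equality, and taking $z=u-v$ gives part (2).
The second equality in part (1) follows from the first and from $\la D_su,D_tv\ra=\la D_tu,D_sv\ra$.
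\end{proof}

Part (1) is Ivory's lemma for this family, see \cite{AI19,IT17}.
Part (2), the form in which we apply it, is the principle of Henrici's movable hyperboloid \cite{HCV52}: Ivory's maps preserve the lengths of rulings.

\subsection{Two polytopes as one framework}
Let $p_i\in\R^d$ and $q_i\in\R^e$ be points with $|p_i|=|q_i|$.
Then the points $w_i=(p_i,q_i)$ lie on $C$, and the points $D_tw_i$ travel through the confocal family from the first configuration to the second.
This is the leapfrog motion used by Alexander \cite{Ale85} and by Bezdek and Connelly \cite{BC02}.
By Lemma \ref{lem:Ivory},
\begin{equation}
\label{eqn:stretch}
|q_i-q_j|^2-|p_i-p_j|^2=2\,[w_i,w_j].
\end{equation}
A set $J$ of indices is called \emph{tight} if $[w_i,w_j]=0$ for all $i,j\in J$.
Equivalently, the span of the $w_i$, $i\in J$, lies on $C$.
In this case $p_i\mapsto q_i$, $i\in J$, extends to a linear isometry between the spans.
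The edges of matched polytopes are tight.

\subsection{Supporting hyperplanes}
A nonzero point $z=(x,y)$ defines the hyperplane $\la\cdot,z\ra=1$.
The image of this hyperplane under $D_t$ has distance $\bigl(\frac{|x|^2}{1-t}+\frac{|y|^2}{t}\bigr)^{-1/2}$ from the origin.
The supremum of this distance over $t$ equals $1/\|z\|$, where
\[
\|z\|=|x|+|y|.
\]

Let $w_i=(p_i,q_i)$, $i\in I$, be finitely many points of $C$, and let $z_0=(x_0,y_0)$ satisfy $\la w_i,z_0\ra=1$ for all $i\in I$.
We call a subset $J\subset I$ \emph{remote} if there is a point $z$, called a \emph{witness} for $J$, such that
\[
\|z\|<\|z_0\|,\qquad \la w_i,z\ra\le1\ \text{ for } i\in I,\qquad \la w_i,z\ra=1\ \text{ for } i\in J.
\]
Thus $J$ lies on a supporting hyperplane which gets farther from the origin during the motion than the hyperplane of $z_0$ does.

\begin{lem}
\label{lem:key}
Assume that all one-element subsets of $I$ are remote, and that all remote subsets of $I$ are tight.
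\begin{enumerate}
\item If $x_0\ne0$ and $y_0\ne0$, then $I$ is tight.
\item If $y_0=0$, then $|q_i-q_j|\ge|p_i-p_j|$ for all $i,j\in I$.
\end{enumerate}
\end{lem}

We postpone the proof to Section \ref{sec:proof}.

\section{Counterexamples}
We start from a framework on a cone whose two flat positions differ by a twist, in the manner of Wunderlich's snapping octahedron \cite{Wun65}.

Let $m\ge3$ be odd; the indices $j,k$ in this section are taken modulo $m$.
Let $e_k$ be the standard basis of $\R^m$, and let $S$ be the shift $e_k\mapsto e_{k+1}$.
Choose a positive integer $N$ with $N-1>(N+2)\cos\frac\pi m$.
Since $m$ is odd, the least eigenvalue of $S+S^{-1}$ is $-2\cos\frac\pi m$. Hence the matrix
\[
H=2(N-1)+(N+2)(S+S^{-1})
\]
is positive definite. Put
\[
E=H^{-1/2}(2-S),\qquad F=H^{-1/2}\bigl(N+(N+1)S\bigr).
\]
All these matrices and their transposes commute, and $E$ is invertible.
From
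\[
(2-S^{-1})\bigl(N+(N+1)S\bigr)=N-1+(2N+2)S-NS^{-1}
\]
one gets $E^\top F+EF^\top=1$.
Therefore the vectors $u_k=(Ee_k,E^\top e_k)$ and $v_k=(Fe_k,-F^\top e_k)$ of $\R^m\times\R^m$ satisfy
\begin{equation}
\label{eqn:basis}
[u_j,u_k]=[v_j,v_k]=0,\qquad [u_j,v_k]=\begin{cases}1,& j=k,\\ 0,& j\ne k.\end{cases}
\end{equation}
So the points $\pm u_k$, $v_k$ lie on the null cone, and so do all segments between them except those from $\pm u_k$ to $v_k$.

Next we add coordinates which do not move.
Let $\R^m_0\subset\R^m$ be the hyperplane where the coordinates sum to zero, and let $g_k$ be the orthogonal projection of $e_k$ to $\R^m_0$.
Define $P_0\subset\R^m_0\times\R^m\cong\R^{2m-1}$ as the convex hull of the $3m$ points
\begin{align*}
a_k&=\bigl((N-1)g_k+(N+2)g_{k-1},\ Ee_k\bigr),\\
b_k&=\bigl((N-1)g_k+(N+2)g_{k+1},\ -Ee_k\bigr),\\
c_k&=\bigl((2N+1)g_k,\ Fe_k\bigr).
\end{align*}
Define $\bar a_k$, $\bar b_k$, $\bar c_k$ and their convex hull $Q_0$ by the same formulas with $E^\top$ and $-F^\top$ in place of $E$ and $F$.
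When we speak of sets of vertices we omit the bars.
Let $A$ be the set of all $a_k$, and let $B$ be the set of all $b_k$.

\begin{lem}
\label{lem:metric}
The map $a_k\mapsto\bar a_k$, $b_k\mapsto\bar b_k$, $c_k\mapsto\bar c_k$ preserves the distances to the origin.
It changes the distance in the pairs $\{a_k,c_k\}$ and $\{b_k,c_k\}$, and in no other pair.
In both $P_0$ and $Q_0$ the set $A\cup B$ spans a $(2m-1)$-simplex whose centroid is the origin.
\end{lem}
\begin{proof}
The first components of corresponding points are equal, and the second components are the two projections of $u_k$, $-u_k$, $v_k$.
Thus the claims about distances follow from \eqref{eqn:basis} and Lemma \ref{lem:Ivory}.

Since $E$ is invertible, an affine dependency of $A\cup B$ has equal coefficients at $a_k$ and $b_k$.
The points $a_k+b_k=(Hg_k,0)$ are affinely independent, so the dependency is trivial. The sum of these points is zero.
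The same argument applies to $Q_0$.
\end{proof}

\begin{lem}
\label{lem:faces}
Let $J$ be a subset of the $3m$ points.
\begin{enumerate}
\item
$J$ is the vertex set of a simplex face of $P_0$ if and only if it contains none of the sets $\{a_k,c_k\}$, $\{b_k,c_k\}$, $A$.
The same holds for $Q_0$ with $B$ in place of $A$.
\item
The polytopes $P_0$ and $Q_0$ have the same faces of dimension at most $m-2$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that
\begin{equation}
\label{eqn:dep}
(N+1)a_{k+1}+c_{k+1}=Nb_k+2c_k,\qquad N\bar a_{k+1}+2\bar c_{k+1}=(N+1)\bar b_k+\bar c_k.
\end{equation}
In the first equation both sides have the first component $(N+1)(N+2)g_k+N(N+2)g_{k+1}$.
In the second equation both have $N(N+2)g_k+(N+1)(N+2)g_{k+1}$.
For the second components the two equations amount to the identity $E\bigl(N+(N+1)S\bigr)=F(2-S)$ and its transpose.

By Lemma \ref{lem:metric} the affine dependencies of each configuration form a space of dimension $m$, so \eqref{eqn:dep} gives a basis.
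Hence the dependencies $\lambda(\xi)$ of $P_0$ and $\mu(\xi)$ of $Q_0$ are parametrized by $\xi\in\R^m$ and have the following coefficients.
\[
\begin{array}{c|ccc}
 & a_k & b_k & c_k\\ \hline
\lambda(\xi) & (N+1)\xi_{k-1} & -N\xi_k & \xi_{k-1}-2\xi_k\\
\mu(\xi) & N\xi_{k-1} & -(N+1)\xi_k & 2\xi_{k-1}-\xi_k
\end{array}
\]
We use Gale's criterion \cite[Section 5.4]{Gru03}: $J$ is the set of points on a face if and only if every dependency which is non-positive outside $J$ vanishes outside $J$.
In particular, $J$ is the vertex set of a simplex face if and only if it does not contain the positive support of any nonzero dependency.

The positive supports of $\lambda(e_{k-1})$, $\lambda(-e_k)$, and $\lambda(1,\dots,1)$ are $\{a_k,c_k\}$, $\{b_k,c_k\}$, and $A$.
Conversely, let $\xi\ne0$.
If $\lambda(\xi)$ is positive at some $c_k$, then $\xi_{k-1}>0$ or $\xi_k<0$, so it is also positive at $a_k$ or $b_k$.
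Otherwise $\xi_{k-1}\le2\xi_k$ for all $k$.
Going around the cycle gives $\xi_k\le2^m\xi_k$, that is $\xi_k\ge0$.
Some $\xi_k$ is positive, hence all are, and $\lambda(\xi)$ is positive on $A$.
This proves part (1) for $P_0$.
For $Q_0$ the argument is the same, except that the inequalities $2\xi_{k-1}\le\xi_k$ force all $\xi_k$ to be negative, which gives the set $B$.

For part (2), let $\xi_{j-1}\xi_j\le0$ for some $j$. Put $\xi'_{j+i}=4^{-i}\xi_{j+i}$ for $i=0,\dots,m-1$.
Then $\lambda(\xi')$ and $\mu(\xi)$ have the same sign at every point.
This is clear at $a_k$ and $b_k$. For $k\ne j$ the number $\xi'_{k-1}-2\xi'_k$ is a positive multiple of $2\xi_{k-1}-\xi_k$.
For $k=j$ both numbers have the sign of $\xi_{j-1}-\xi_j$.
The passage from $\xi$ to $\xi'$ can be reversed.
Thus $\lambda$ and $\mu$ produce the same sign patterns as long as the $\xi_k$ are neither all positive nor all negative.

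In the two excluded cases the positive support contains $A$ or $B$.
So a set which contains neither $A$ nor $B$ is a face of $P_0$ if and only if it is a face of $Q_0$.
The two faces then have the same subfaces, and therefore the same dimension.
A face of dimension at most $m-2$ contains neither $A$ nor $B$, because these sets are affinely independent.
\end{proof}

By Lemma \ref{lem:faces} all $3m$ points are vertices, and in both polytopes the non-edges are exactly the pairs $\{a_k,c_k\}$ and $\{b_k,c_k\}$.
By Lemma \ref{lem:metric} the polytopes $P_0$ and $Q_0$ are matched and contain the origin in their interiors, but the correspondence of their vertices is not an isometry.

\begin{rem}
\label{rem:nine}
For $m=3$ and $N=10$ the example can be written with integer coordinates, after a translation of the first factor and similarities of the second.
Take
\begin{align*}
a_0=\bar a_0&=(3,0,4;\ 5,-2,-2), & c_0&=(7,0,0;\ 9,22,-10),\\
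b_0=\bar b_0&=(3,4,0;\ -5,2,2), & \bar c_0&=(7,0,0;\ -9,10,-22).
\end{align*}
The points with index $k$ are obtained by shifting both triples cyclically $k$ places to the right.
All points lie in a hyperplane of $\R^6$, and the role of the origin is played by $(\frac73,\frac73,\frac73;0,0,0)$.
The dependencies are $11a_1+c_1=10b_0+2c_0$ and $10\bar a_1+2\bar c_1=11\bar b_0+\bar c_0$ together with their shifts.
The squared lengths of the diagonals $a_kc_k$ and $b_kc_k$ are $688$ and $772$ in the first polytope, and $772$ and $688$ in the second.
All other distances agree.
\end{rem}

It remains to destroy the symmetry between $A$ and $B$, so that no relabeling can identify the two polytopes.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
Let $d\ge2m-1$; the choice $m=3$ covers all $d\ge5$.
Replace $P_0$ and $Q_0$ by bipyramids $d-2m+1$ times, each time taking the two unit vectors of a new orthogonal axis as apexes.
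The resulting $d$-polytopes are matched and contain the origin in their interiors.

Let $\sigma$ consist of $c_0$, of all $a_k$ and $b_k$ with $k\ne0$, and of one apex of each bipyramid.
By Lemma \ref{lem:faces}, $\sigma$ is a simplex facet of both polytopes. In particular, it is tight.
In each polytope add a vertex $v$ equal to $1+\eps$ times the centroid of $\sigma$.
For small $\eps>0$ this attaches a pyramid to $\sigma$ and keeps all other proper faces.
Since $\sigma$ is tight, so is $\sigma\cup\{v\}$, and the new polytopes are matched.
In the same way add a vertex $v'$ over the facet $(\sigma\setminus\{b_1\})\cup\{v\}$.
Call the resulting matched polytopes $P$ and $Q$.

The vertex $v'$ has degree $d$, and $v$ has degree $d+1$.
Every other vertex has degree at least $3m-3+2(d-2m+1)\ge d+1$.
Further, by Lemma \ref{lem:faces} and because $m<d$, the graph of $P$ has exactly one clique of size $m$ which is not the vertex set of a face, namely $A$.
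For $Q$ the only such clique is $B$.
A combinatorial equivalence from $P$ to $Q$ would therefore send $v'$ to $v'$ and $A$ to $B$.
This is impossible, since $v'$ has $m-1$ neighbors in $A$ and $m-2$ neighbors in $B$.
\end{proof}

\begin{rem}
\label{rem:more}
Taking bipyramids and attaching pyramids preserves part (2) of Lemma \ref{lem:faces}.
Thus $P$ and $Q$ have the same faces up to dimension $m-2$, and $m$ can be arbitrarily large.

Now let $m=3$. Place $r$ polytopes in mutually orthogonal subspaces, $s$ of them copies of $P$ and the others copies of $Q$, and take the convex hull.
Its proper faces are the joins of proper or empty faces of the summands.
So the polytopes obtained for $s=0,\dots,r$ are pairwise matched.
Each has $r$ vertices of minimal degree, and $r$ triangles in the graph which are not faces.
There are $3r(r-1)+r+s$ edges between these vertices and the vertices of these triangles.
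Hence the $r+1$ polytopes are pairwise inequivalent.
\end{rem}

\section{Rigidity}
The following inequality was deduced by Winter \cite[Section 3]{Win24} from Izmestiev's theorem on the Hessian of the volume of the polar polytope \cite{Izm10}.

\begin{thm}[Winter]
\label{thm:Winter}
For every convex polytope with vertices $p_i$ there are numbers $\alpha_i>0$ with the following property.
If $q_i$ are points of a Euclidean space such that $|q_i-q_j|\le|p_i-p_j|$ for every edge $p_ip_j$, then
\[
\sum_{i,j}\alpha_i\alpha_j|q_i-q_j|^2\le\sum_{i,j}\alpha_i\alpha_j|p_i-p_j|^2 .
\]
\end{thm}

One can take for $\alpha_i$ the Wachspress coordinates of any interior point.
We only need the consequence that if all edges keep their lengths and no distance decreases, then all distances are preserved.

The plan is to look at the most distant supporting hyperplane, over the whole motion, which contains a non-tight pair.
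For a fixed $t$, ordering the faces in this way is a spherical version of Edelsbrunner's filtration by alpha complexes \cite{Ede95}.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
The assumption says that $\la p_i,p_j\ra<|p_i|^2$ whenever $p_j$ is adjacent to $p_i$.
The same holds in $Q$, because the polytopes are matched.
A linear function which decreases along all edges at a vertex has its unique maximum at this vertex. Therefore
\begin{equation}
\label{eqn:acute}
\la p_i,p_j\ra<|p_i|^2\quad\text{and}\quad\la q_i,q_j\ra<|q_i|^2\qquad\text{for all } j\ne i.
\end{equation}
Append a coordinate equal to $1$ to all $p_i$ and all $q_i$. The polytopes stay matched, and \eqref{eqn:acute} stays true.

Put $w_i=(p_i,q_i)$ and $\Pi=\{z : \la w_i,z\ra\le1\text{ for all } i\}$.
For $z\in\Pi$ let $I(z)$ be the set of all $i$ with $\la w_i,z\ra=1$.
Suppose that some pair of vertices is not tight. Then the closed set
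\[
Z=\{z\in\Pi : I(z)\text{ is not tight}\}
\]
is non-empty, because the appended coordinate provides a point $z$ with $I(z)=\{1,\dots,n\}$.
Choose $z_0=(x_0,y_0)\in Z$ with the least value of $\|z_0\|$, and put $I=I(z_0)$.
Let us check the assumptions of Lemma \ref{lem:key}.

Let $J\subset I$ be remote with a witness $z$.
For small $\eps>0$ the point $z'=z_0+\eps(z-z_0)$ lies in $\Pi$, and it satisfies $J\subset I(z')$ and $\|z'\|<\|z_0\|$.
Hence $J$ is tight.

Let $i\in I$. Then
\[
1=\la p_i,x_0\ra+\la q_i,y_0\ra\le|p_i|\,\|z_0\|.
\]
In the case of equality, $x_0$ and $y_0$ would be non-negative multiples of $p_i$ and $q_i$.
Then \eqref{eqn:acute} would give $I=\{i\}$, which is tight.
So $\|z_0\|>1/|p_i|$, and by \eqref{eqn:acute} the point $(p_i/|p_i|^2,0)$ is a witness for $\{i\}$.

Since $I$ is not tight, part (1) of Lemma \ref{lem:key} shows that $x_0=0$ or $y_0=0$.
Exchanging $P$ and $Q$ if necessary, we may assume that $y_0=0$.
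Then the points $p_i$, $i\in I$, are the vertices of a face of $P$, possibly of $P$ itself.
The edges of this face are edges of $P$, so they are tight.
By part (2) of Lemma \ref{lem:key}, no distance between its vertices decreases under $p_i\mapsto q_i$.
Theorem \ref{thm:Winter}, applied to this face, shows that $I$ is tight. This is a contradiction.

Thus all pairs are tight, and by \eqref{eqn:stretch} the map $p_i\mapsto q_i$ preserves all distances.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3), Euclidean case]
Let the circumradii of $P$ and $Q$ be $r\le r'$, and put both circumcenters at the origin.
Append to all vertices of $P$ a coordinate equal to $\sqrt{r'^2-r^2}$.
Now the polytopes are matched, and the perpendicular from the origin meets every edge at its midpoint.
So part (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3), spherical and hyperbolic cases]
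Here a polytope is inscribed if its vertices have the same distance from some point; on the sphere this distance is to be less than $\pi/2$.
Use the unit sphere and the hyperboloid as models.
The vertices of an inscribed polytope lie on a Euclidean sphere in an affine hyperplane which misses the origin and carries a Euclidean metric.
The polytope is the central projection of the convex hull of its vertices in this hyperplane, and so it has the same graph as this convex hull.
Two vertices at distance $\ell$ have Euclidean distance $2\sin\frac\ell2$ or $2\sinh\frac\ell2$, respectively.
Both functions are injective on the range of $\ell$, so the claim follows from the Euclidean case.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}
\label{sec:proof}
We will use the Lagrange condition for the convex function $\|\cdot\|$ in the following form.
If $z=(x,y)$ is a local minimum of $\|\cdot\|$ on the affine subspace given by $\la w_i,\cdot\ra=1$, $i\in J$,
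then the span of the $w_i$, $i\in J$, contains a vector $(\xi,\eta)$ with
\begin{equation}
\label{eqn:Lagrange}
|\xi|\le1,\qquad|\eta|\le1,\qquad\la\xi,x\ra=|x|,\qquad\la\eta,y\ra=|y|.
\end{equation}

\begin{lem}
\label{lem:slide}
Under the assumptions of Lemma \ref{lem:key}, every remote set has a witness in $\R^d\times0$.
\end{lem}
\begin{proof}
The witnesses for $J$ with the least value of $\|z\|$ form a non-empty compact set.
Choose one of them, $z=(x,y)$, with the least $|y|$.
The set $J'=\{i\in I:\la w_i,z\ra=1\}$ is remote, and hence tight.
The point $z$ is a local minimum of $\|\cdot\|$ on the affine subspace defined by $J'$, so there is a vector $(\xi,\eta)$ as in \eqref{eqn:Lagrange} in the span of the $w_i$, $i\in J'$.
By tightness,
\[
\la w_i,(\xi,-\eta)\ra=[w_i,(\xi,\eta)]=0\qquad\text{for } i\in J'.
\]
Suppose that $y\ne0$, so that $\eta=y/|y|$.
For small $\eps>0$ one has $|x+\eps\xi|\le|x|+\eps$ and $|y-\eps\eta|=|y|-\eps$.
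Thus $z+\eps(\xi,-\eta)$ is a witness for $J$ which contradicts the choice of $z$.
\end{proof}

If $I$ is remote, then it is tight, and both parts of Lemma \ref{lem:key} hold. So assume that $I$ is not remote.
We treat the two parts together for a while, using the notation
\begin{align*}
&\text{part (1):} & V&=\R^d\times\R^e, & h_i&=w_i, & \nu&=\bigl(x_0/|x_0|,\ y_0/|y_0|\bigr);\\
&\text{part (2):} & V&=\R^d=\R^d\times0, & h_i&=p_i, & \nu&=x_0/|x_0|.
\end{align*}
In both cases $z_0\in V$, every remote set has a witness in $V$, and the restriction of $\|\cdot\|$ to $V$ is differentiable at $z_0$ with gradient $\nu$.
It follows that $J$ is remote if and only if there is $v\in V$ with
\begin{equation}
\label{eqn:remote}
\la v,\nu\ra>0,\qquad\la v,h_i\ra\ge0\ \text{ for } i\in I,\qquad\la v,h_i\ra=0\ \text{ for } i\in J.
\end{equation}
Indeed, a witness $z$ gives $v=z_0-z$ by convexity, and $v$ gives the witness $z_0-\eps v$.

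Let $W$ be the span of the $h_i$, and let $K\subset W$ be the convex cone which they generate.
This cone is pointed, because $\la h_i,z_0\ra=1$.
Since $I$ is not remote, \eqref{eqn:remote} shows that $\nu\in W$.
For a facet $\sigma$ of $K$ let $J_\sigma=\{i\in I : h_i\in\sigma\}$, and let $f_\sigma$ be a nonzero linear function on $W$ which vanishes on $\sigma$ and is non-negative on $K$.
Call $\sigma$ a \emph{back facet} if $f_\sigma(\nu)>0$.

A linear function which is non-negative on $K$ and vanishes at the $h_i$, $i\in J$, is a non-negative combination of the $f_\sigma$ with $J\subset J_\sigma$.
So \eqref{eqn:remote} can be restated as follows:
\begin{equation}
\label{eqn:back}
J\text{ is remote}\quad\Longleftrightarrow\quad J\subset J_\sigma\text{ for some back facet }\sigma .
\end{equation}
In particular, every $h_i$ lies on a back facet, and $J_\sigma$ is tight for every back facet $\sigma$.

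\begin{proof}[Proof of Lemma \ref{lem:key}, part (1)]
No facet contains all the $w_i$, so there are two different back facets $\sigma$ and $\tau$.
The quadratic form $[w,w]$ vanishes on the two hyperplanes of $W$ spanned by them.
Hence $[w,w]=c\,f_\sigma(w)f_\tau(w)$ on $W$ for some constant $c$.
But $[\nu,\nu]=0$, whereas $f_\sigma(\nu)f_\tau(\nu)>0$.
Therefore $c=0$, and $I$ is tight.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}, part (2)]
Fix $l\in I$.
For a back facet $\sigma$ let $T_\sigma$ be the linear isometry from the span of $\sigma$ into $\R^e$ such that $T_\sigma p_i=q_i$ for $i\in J_\sigma$.
Put
\[
\psi_\sigma(u)=\la u,p_l\ra-\la T_\sigma u,q_l\ra .
\]
Then $\psi_\sigma(p_i)=[w_i,w_l]$ for $i\in J_\sigma$.
Thus the functions $\psi_\sigma$ agree on the intersections of back facets and define a function $\psi$ on the union $U$ of all back facets.
If $p_l\in\sigma$, then $\psi_\sigma=0$.
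All $p_i$ belong to $U$, so by \eqref{eqn:stretch} it suffices to show that $\psi\ge0$.

First we prove that for every back facet $\sigma$ with $p_l\notin\sigma$ one has
\begin{equation}
\label{eqn:slope}
\psi_\sigma(r_\sigma)\ge0,\qquad\text{where}\quad r_\sigma=\nu-b_\sigma p_l,\quad b_\sigma=\frac{f_\sigma(\nu)}{f_\sigma(p_l)}>0 .
\end{equation}
Note that $r_\sigma$ lies in the span of $\sigma$.

Let $L\subset\R^d\times\R^e$ be the affine subspace given by $\la w_i,\cdot\ra=1$ for $i\in J_\sigma\cup\{l\}$.
We claim that $z_0$ minimizes $\|\cdot\|$ on $L$.
Otherwise take $z'\in L$ with $\|z'\|<\|z_0\|$, and move along the segment from a witness for $J_\sigma$ to $z'$.
Let $z$ be the last point of the segment at which all inequalities $\la w_i,z\ra\le1$, $i\in I$, hold.
Then $z$ is a witness for $J_\sigma\cup\{k\}$ with some $k\notin J_\sigma$: take $k=l$ if $z=z'$, and otherwise take the index of an inequality which fails beyond $z$.
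This contradicts \eqref{eqn:back}, since no facet of $K$ contains both $\sigma$ and $p_k$.

By \eqref{eqn:Lagrange}, some vector $(\nu,\eta)$ with $|\eta|\le1$ is a linear combination of the $w_i$, $i\in J_\sigma\cup\{l\}$.
Applying $f_\sigma$ to the first component shows that the coefficient of $w_l$ is $b_\sigma$.
Therefore $\eta=T_\sigma r_\sigma+b_\sigma q_l$, and
\[
0\le|\nu|^2-|\eta|^2=|r_\sigma+b_\sigma p_l|^2-|T_\sigma r_\sigma+b_\sigma q_l|^2=2b_\sigma\psi_\sigma(r_\sigma).
\]
This proves \eqref{eqn:slope}.

Now suppose that $\psi$ takes a negative value.
Then $U_-=\{u\in U:\psi(u)\le-1\}$ is a non-empty finite union of polyhedra.
Let $\tau$ be a back facet containing $p_l$.
The linear function $f_\tau$ is non-negative on $U_-$, so it attains its minimum over $U_-$ at some point $u$.
As $\psi(u)\ne0$, no back facet through $u$ contains $p_l$.
Among the back facets through $u$ choose $\sigma$ with the largest $b_\sigma$.

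Every facet $\sigma'$ of $K$ through $u$ satisfies $f_{\sigma'}(r_\sigma)\le0$.
For a back facet this follows from the choice of $\sigma$.
For any other facet it follows from $f_{\sigma'}(\nu)\le0\le f_{\sigma'}(p_l)$.
Since also $f_\sigma(r_\sigma)=0$, the point $u-\eps r_\sigma$ lies in $\sigma$ for small $\eps>0$.
By \eqref{eqn:slope} it lies in $U_-$. But
\[
f_\tau(u-\eps r_\sigma)=f_\tau(u)-\eps f_\tau(\nu)<f_\tau(u),
\]
which contradicts the choice of $u$. Hence $\psi\ge0$.
\end{proof}

\end{document}
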